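\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{a4}
\usepackage{amssymb}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newcommand\R{\mathbb R}
\newcommand\Hel{\mathcal H}
\newcommand\ex{\textnormal{ex}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Casimirs of an ideal fluid in arbitrary dimension]
{The Casimirs of an ideal fluid\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a closed manifold of any odd dimension $n\geq3$, every regular Casimir of the group of volume preserving diffeomorphisms is a function of the generalized helicity.
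This was known only in dimension three, where we also settle the two cases of finite smoothness that had been left open.
In even dimensions we show that the differential of a regular Casimir is a superposition of variations of circulations over the level sets of the vorticity function.
\end{abstract}

\maketitle

\section{Introduction}

Invariants of the coadjoint action, known as Casimirs, are conserved by every Lie--Poisson system.
For the group of volume preserving diffeomorphisms of a closed manifold $(M,\mu)$, they are conservation laws of an ideal fluid which hold for all Riemannian metrics with volume form $\mu$.
Two families are classical \cite{S84,KC89}.
In terms of the velocity 1-form $\alpha$, they are the generalized helicity and the generalized enstrophies,
\begin{equation}\label{E:classical}
	\Hel(\alpha)=\int_M\alpha\wedge(d\alpha)^m
	\qquad\text{and}\qquad
	\int_Mf\Bigl(\frac{(d\alpha)^m}{\mu}\Bigr)\mu,
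\end{equation}
defined in dimensions $2m+1$ and $2m$, respectively.
Arnold and Khesin \cite[Section~I.9]{AK98} raised the problem of deciding whether there are further integral invariants.
The purpose of this paper is to treat this problem in every dimension.

For surfaces the Casimirs have been described by Izosimov and Khesin \cite{IK17}.
In dimension three, uniqueness of helicity was proved by Kudryavtseva \cite{K16} for flows with a cross section, by Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT16} for functionals of $C^1$ vorticities, and by Khesin, Peralta-Salas and Yang \cite{KPY22} for $C^k$ vorticities with $4\leq k\leq\infty$.
The last paper determines the coadjoint invariants if $H_1(M;\R)=0$, and leaves the cases $k=2,3$ open.
These results concern \emph{regular} invariants, whose first derivative is an integral operator with a kernel depending continuously on the field.
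We adopt the same notion.
Continuity of the functional alone is not enough, because of invariants of dynamical origin \cite{CCT25}.

We are not aware of a classification of regular Casimirs in any dimension above three.
The derivative of a Casimir provides first integrals of the vorticity flow which survive all perturbations, and the task is to show that they are trivial.
In dimension three their regular level sets are 2-tori, on which closed orbits are easily created.
In higher dimensions little is known about the dynamics on the level sets.
No smooth closing lemma is available, and for general Hamiltonian flows it is false \cite{H91,I25}.

Our starting point is the device behind the dual pairs of Haller and Vizman \cite[Lemmas~3.2 and 5.2]{HV24}.
Incompressibility does not restrict the motion along a submanifold, since any divergence there can be absorbed by a stretch in the normal direction.
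We apply this to a level set of a hypothetical first integral.
We perturb the vorticity so that this level set remains invariant, while the flow on it becomes compressible.
The Casimir then forces a derivative of the normal stretch to be a coboundary, and the spectral theorem shows that this cannot hold for all small perturbations.

Let us describe the results, which depend on the parity of the dimension.

If $\dim M=2m+1$, then the argument just outlined shows that a regular Casimir is invariant under all diffeomorphisms isotopic to the identity, volume preserving or not.
By continuity it is also invariant under smooth limits of such diffeomorphisms, and these may be flat in the directions transverse to a vortex line.
Pulling back by such a map turns the crude perturbation of the $C^0$ closing lemma into one which is $C^\infty$ small.
This leads to our main result, Theorem~\ref{T:odd}: \emph{on a closed connected manifold of odd dimension at least three, the regular Casimirs are precisely the functions $f\circ\Hel$ with $f\in C^1(\R)$.}
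No assumption is made on the homology of $M$.
In dimension three we need less regularity, which settles the cases $k=2,3$ mentioned above, see Corollary~\ref{C:Ck}.

If $\dim M=2m$, then the list \eqref{E:classical} has to be refined already for surfaces, because the level sets of the function $(d\alpha)^m/\mu$ may be disconnected.
Theorem~\ref{T:even} shows that, on the level of differentials, this is the only refinement needed in any even dimension.
In particular, a regular Casimir is constant along paths with constant circulation graph, see Corollary~\ref{C:graph}.
We do not claim that the set of forms with a given circulation graph is connected.

The paper has four further sections.
In Section~\ref{S:Casimirs} we introduce regular Casimirs and study their gradients at zeros and closed orbits of the vorticity.
Section~\ref{S:stretch} contains the obstruction coming from the normal stretch.
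It is applied to odd dimensions in Section~\ref{S:odd} and to even dimensions in Section~\ref{S:even}.

\section{Regular Casimirs}\label{S:Casimirs}

Throughout, $M$ is a closed connected manifold of dimension $n\geq3$ with a volume form $\mu$.
Spaces of smooth objects carry the $C^\infty$ topology, and a subscript $0$ indicates the identity component of a group.

\subsection{Gradients}\label{SS:gradients}

The regular dual of the Lie algebra of divergence free vector fields is $\Omega^1(M)/d\Omega^0(M)$, with pairing $\int_M\alpha(X)\mu$.
We regard functions on it as functions on $\Omega^1(M)$.

Let $r\in\{1,\infty\}$.
A function $F\colon\Omega^1(M)\to\R$ will be called a \emph{$C^r$-regular Casimir} if it has the following two properties.
\begin{enumerate}[(i)]
\item $F(\psi^*\alpha)=F(\alpha)$ for all $\psi\in\Diff(M,\mu)_0$.
\item There is a continuous map $\alpha\mapsto X_\alpha$ from $\Omega^1(M)$ to the divergence free vector fields of class $C^r$, with the $C^r$ topology, such that
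\[
	\tfrac d{dt}\big|_{t=0}F(\alpha+t\beta)=\int_M\beta(X_\alpha)\mu,\qquad\alpha,\beta\in\Omega^1(M).
\]
\end{enumerate}
We refer to $X_\alpha$ as the gradient of $F$.
A \emph{regular Casimir} is a $C^\infty$-regular one.
This corresponds to the notion used in \cite{KPY22} for smooth fields.
Note that $r$ refers to the smoothness of $X_\alpha$ on $M$, and that only one derivative of $F$ is assumed.
Integrating (ii) along segments shows that $F$ is continuous, that $F(\alpha+df)=F(\alpha)$, and that the chain rule holds along smooth paths.

\begin{lemma}\label{L:h}
Let $F$ be a $C^r$-regular Casimir.
For each $\alpha$ there is a unique function $h_\alpha$ of mean zero such that
\begin{equation}\label{E:h}
	i_{X_\alpha}d\alpha=dh_\alpha.
\end{equation}
The map $\alpha\mapsto h_\alpha$ is continuous into $C^{r+1}(M)$.
The flow of $X_\alpha$ preserves $\mu$, $d\alpha$ and $h_\alpha$.
\end{lemma}

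\begin{proof}
Differentiating (i) along the flow of a divergence free field $Y$ gives
\[
	0=\int_M(L_Y\alpha)(X_\alpha)\mu=\int_Md\alpha(Y,X_\alpha)\mu.
\]
A 1-form which annihilates all divergence free fields is exact, whence \eqref{E:h}.
The remaining assertions follow from \eqref{E:h} and Cartan's formula.
\end{proof}

\subsection{Zeros and closed orbits of the vorticity}\label{SS:zeros}

In this subsection $n=2m+1$, and $F$ is a $C^1$-regular Casimir.
The \emph{vorticity field} $\xi_\alpha$ is the divergence free field defined by
\[
	i_{\xi_\alpha}\mu=(d\alpha)^m.
\]
It spans the kernel of $d\alpha$ at all points where it does not vanish.
By Lemma~\ref{L:h},
\begin{equation}\label{E:commute}
	[\xi_\alpha,X_\alpha]=0\qquad\text{and}\qquad\xi_\alpha h_\alpha=0.
\end{equation}

\begin{example}\label{X:helicity}
By Stokes' theorem, the helicity $\Hel$ is a regular Casimir with gradient $(m+1)\xi_\alpha$.
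Hence $f\circ\Hel$ is a regular Casimir for each $f\in C^1(\R)$.
\end{example}

\begin{lemma}\label{L:zeros}
If $\xi_\alpha(p)=0$, then $X_\alpha(p)=0$.
\end{lemma}

\begin{proof}
By continuity of the gradient it suffices to approximate $\alpha$ by forms whose gradient vanishes at $p$.
In particular, we may assume that $d\alpha$ has rank exactly $d:=2m-2$ at $p$.
Choose coordinates $(y,x)\in\R^d\times\R^3$ centered at $p$ in which $(d\alpha)_p$ is $\omega=dy_1\wedge dy_2+\dots+dy_{d-1}\wedge dy_d$.
Let $\beta$ be a 1-form on $M$ which near $p$ is given by
\[
	\beta=y_1dy_2+\dots+y_{d-1}dy_d+a(y)x_1x_2\,dx_3+b(y)x_2x_3\,dx_1,
\]
with functions $a,b$ to be chosen, and put $\alpha_s=(1-s)\alpha+s\beta$.
Then $(d\alpha_s)_p=\omega$ for all $s\in\R$.

Near $p$, the zero set $Z_s$ of $\xi_{\alpha_s}$ is given by the vanishing of the Schur complement of the $y$-block in the matrix of $d\alpha_s$.
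This is a skew $3\times3$ matrix, that is, a map $S_s$ with values in $\R^3$.
Suppose $\Delta_1(s):=\det\partial_xS_s(p)$ is nonzero.
Then, near $p$, the set $Z_s$ is a graph over the $y$-space, and $d\alpha_s$ restricts to a symplectic form on it.
Along $Z_s$ the derivative $D\xi_{\alpha_s}$ is a well defined endomorphism of $TM$.
Using the Poisson bracket of $Z_s$ we put
\[
	f=\tr(D\xi_{\alpha_s})^2,\qquad g_0=\tr(D\xi_{\alpha_s})^3,\qquad g_{j+1}=\{f,g_j\},
\]
and let $\Delta_2(s)$ be the Jacobian determinant at $p$ of $(g_0,\dotsc,g_{d-1})$ with respect to $y$.
For $m=1$ we set $\Delta_2=1$.
The flow of $X_{\alpha_s}$ preserves $d\alpha_s$ and commutes with the flow of $\xi_{\alpha_s}$.
Hence it preserves $Z_s$ and all the functions $g_j$.
If $\Delta_2(s)\neq0$, it must therefore fix $p$.

The function $\Delta_1$ is a polynomial in $s$, and implicit differentiation shows that $\Delta_2$ is a polynomial in $s$ and $1/\Delta_1(s)$.
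It thus suffices to choose $a,b$ such that both are nonzero at $s=1$, for then $X_{\alpha_s}(p)=0$ for all but finitely many $s$.
We compute
\[
	\xi_\beta=Ax_1\partial_{x_1}+(B-A)x_2\partial_{x_2}-Bx_3\partial_{x_3}+O(|x|^2),
\]
where $A=ka$ and $B=kb$ with a nowhere vanishing function $k(y)$ determined by $\mu$.
Take $(A,B)=(1,3)$ at $y=0$.
The three eigenvalues $1,2,-3$ are nonzero, so $\Delta_1(1)\neq0$ and $Z_1=\{x=0\}$ near $p$.
They are distinct, so $(A,B)\mapsto(f,g_0)$ is a local diffeomorphism taking $(1,3)$ to $(14,-18)$.
For $m\geq2$ we can therefore choose $a,b$ such that
\[
	f=14+y_2,\qquad g_0=-18+\sum_{j=0}^{d-1}y_1^j\,y_{d-j}.
\]
Then $g_j=\pm\partial_{y_1}^jg_0$, and its differential at $p$ is a nonzero multiple of $dy_{d-j}$ for $0\leq j<d$.
Hence $\Delta_2(1)\neq0$.
\end{proof}

By Darboux's theorem, each point with $\xi_\alpha\neq0$ lies in a \emph{flow box}.
By this we mean a chart $(z,s)\in\R^{2m}\times\R$ in which $d\alpha$ is the standard symplectic form $\omega_0$ in $z$, and $\xi_\alpha$ is a positive multiple of $\partial_s$.
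Let $H$ be a function with compact support in the box.
Then, inside the box, the vorticity field of $\alpha+H\,ds$ is a positive multiple of
\begin{equation}\label{E:box}
	\partial_s+Z_s,\qquad\text{where}\qquad i_{Z_s}\omega_0=d_zH.
\end{equation}
Closed orbits will always be understood to be nonconstant.

\begin{lemma}\label{L:closed}
Suppose that for each $\alpha$ we are given a $C^1$ first integral $f_\alpha$ of $\xi_\alpha$ on $\{\xi_\alpha\neq0\}$.
Suppose also that $\alpha'\to\alpha$ implies $f_{\alpha'}\to f_\alpha$ in $C^1$ on compact subsets of $\{\xi_\alpha\neq0\}$.
Then $df_\alpha$ vanishes along every closed orbit of $\xi_\alpha$.
\end{lemma}

\begin{proof}
Choose a flow box which meets the orbit only in the axis $z=0$.
Let $H=b(s)Q(z)$ near the axis, where $\int b=1$ and $Q$ is a small quadratic form.
By \eqref{E:box} the orbit remains closed for $\alpha'=\alpha+H\,ds$.
Its linearized return map is multiplied by a symplectic matrix, which can be prescribed arbitrarily near the identity.
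Symplectic matrices without eigenvalue one are dense, so there are arbitrarily small $Q$ for which the return map has no such eigenvalue.
For these, every $C^1$ first integral is critical along the orbit.
Letting $Q\to0$ gives the claim.
\end{proof}

\section{Compressible motion along a hypersurface}\label{S:stretch}

In this section $N$ is a nonempty closed manifold with a volume form $\nu$.
We put $\Sigma=N\times(-a,a)$, denote the second coordinate by $h$, and identify $N$ with $\{h=0\}$.
We will show that a symmetry of a flow on $N$ cannot be continued to all of its compressible perturbations.

\subsection{The normal stretch}

If a vector field $V$ on $\Sigma$ is tangent to $N$, then $Vh$ is divisible by $h$.
We call
\[
	\kappa(V):=(Vh/h)|_N\in C^\infty(N)
\]
the \emph{normal stretch} of $V$.

\begin{lemma}\label{L:stretch}
Let $V$ and $Y$ be vector fields on $\Sigma$ which are tangent to $N$.
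\begin{enumerate}[(a)]
\item If $\mu$ is a volume form on $\Sigma$ with $\mu=dh\wedge\nu$ along $N$, then
\[
	(\dv_\mu V)|_N=\dv_\nu(V|_N)+\kappa(V).
\]
\item $\kappa([V,Y])=V\kappa(Y)-Y\kappa(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Vh=kh$ and $Yh=lh$.
For (a), decompose $V=V'+kh\,\partial_h$ with $V'$ tangent to the level sets of $h$.
Along $N$, the two summands have divergence $\dv_\nu(V|_N)$ and $k$.
For (b), note that $[V,Y]h=(Vl-Yk)h$.
\end{proof}

Part (a) is the mechanism used in \cite[Lemma~5.2]{HV24}, where a multiple of a field like $h\,\partial_h$ serves to cancel the divergence along $N$.
Here we use it to prescribe the normal stretch, and part (b) turns this into a constraint on commuting fields.

\subsection{An obstruction to persistent symmetries}

For the rest of this section, $\xi$ and $X$ are two commuting, pointwise linearly independent vector fields on $N$ which preserve $\nu$.
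We let $\mathcal U$ be an open neighborhood of zero in $C^\infty(N)$.

\begin{proposition}\label{P:obstruction}
There are no smooth vector fields $V_\phi$, $Y_\phi$ and smooth functions $f_\phi$ on $\Sigma$, depending continuously on $\phi\in\mathcal U$, such that
\begin{enumerate}[(a)]
\item $V_\phi|_N=\xi+\phi X$ and $\kappa(V_\phi)=-X\phi$;
\item $[V_\phi,Y_\phi]=0$ and $V_\phi f_\phi=0$;
\item $Y_\phi h=-Xf_\phi$ on $N$, and $Y_0|_N=X$.
\end{enumerate}
\end{proposition}

We will deduce this from the following statement about $N$ alone.
Its proof is in the spirit of the Simon--Wolff criterion \cite{SW86}, and uses a Hilbert--Schmidt embedding as in the theory of eigenfunction expansions \cite{B68}.

\begin{lemma}\label{L:spectral}
There are no $Y_\phi\in\mathfrak X(N)$ and $w_\phi\in C^\infty(N)$, depending continuously on $\phi\in\mathcal U$, such that $Y_0=X$ and
\begin{equation}\label{E:coboundary}
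	(\xi+\phi X)w_\phi=-Y_\phi(X\phi).
\end{equation}
\end{lemma}

\begin{proof}
Suppose such families exist.
We write $\|\cdot\|$ for the norm of the complex space $L^2(N,\nu)$.

We first express the left hand side of \eqref{E:coboundary} by a self-adjoint operator.
The flows of $\xi$ and $X$ define a unitary representation of $\R^2$.
Let $P$ be its spectral measure, so that $\xi=\int ik_1\,dP$ and $X=\int ik_2\,dP$ on smooth functions.
Put
\[
	\Pi=P(\{k_2\neq0\}),\qquad A=\int_{k_2\neq0}\frac{k_1}{k_2}\,dP.
\]
The operator $A$ is self-adjoint.
For smooth $w$, the function $Xw$ lies in the domain of $A$, and we have $\Pi Xw=Xw$ and $AXw=\Pi\xi w$.
Hence, for real $u\in C^\infty(N)$, the operator $B=A+\Pi u\Pi$ is self-adjoint and
\begin{equation}\label{E:pencil}
	(B+t)Xw=\Pi\bigl(\xi+(t+u)X\bigr)w,\qquad t\in\R.
\end{equation}

Next we fix some constants, using an auxiliary Riemannian metric.
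Choose a chart with $\xi=\partial_{x_1}$ and $X=\partial_{x_2}$, and a real bump function $b\neq0$ supported in it.
Put
\[
	v=b\cos(\ell x_2),\qquad y=Xv,\qquad g=Xy.
\]
As $\ell\to\infty$ we have $\|g\|\sim\ell^2\|b\|/\sqrt2$, $\|dy\|=O(\ell^2)$ and $\|\xi y\|=O(\ell)$.
Thus there is a constant $C_1$ such that $\|dy\|\leq C_1\|g\|$ for all large $\ell$.
Fix an integer $k>\frac12\dim N$ and an orthonormal basis $(e_j)$ of the Sobolev space of $H^k$ vector fields on $N$.
Point evaluations are uniformly bounded on this space, so $\sum_j|e_j(x)|^2\leq C_2^2$ with $C_2$ independent of $x\in N$.
Therefore, for all large $\ell$,
\begin{equation}\label{E:HS}
	\sum_j\|e_jy\|^2\leq C_2^2\|dy\|^2\leq C_1^2C_2^2\|g\|^2.
\end{equation}

Put $\delta=1/(2C_1C_2)$.
By continuity there are $\tau>0$ and a neighborhood $\mathcal U'$ of zero such that $t+u\in\mathcal U$ and $\|Y_{t+u}-X\|_{H^k}\leq\delta$ for all $u\in\mathcal U'$ and all constants $t\in I:=[-\tau,\tau]$.
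Now fix $\ell$ so large that \eqref{E:HS} holds and $\|\xi y\|\leq\frac\tau4\|g\|$.
Then fix $\varepsilon>0$ so small that $u:=\varepsilon v$ lies in $\mathcal U'$ and $|u|\leq\frac\tau4$.
For this $u$, equation \eqref{E:pencil} with $w=y$ and $t=0$ gives $\|Bg\|\leq\frac\tau2\|g\|$.
Denoting the spectral measure of $-B$ by $E$, we obtain from Chebyshev's inequality
\begin{equation}\label{E:mass}
	\|E(I)g\|^2\geq\tfrac34\|g\|^2.
\end{equation}

On the other hand, \eqref{E:coboundary} and \eqref{E:pencil} give
\[
	\Pi\,Y_{t+u}\,y=-\varepsilon^{-1}(B+t)Xw_{t+u},\qquad t\in I.
\]
By compactness of $I$, the number $C:=\varepsilon^{-1}\sup_{t\in I}\|Xw_{t+u}\|$ is finite.
Let $J\subseteq I$ be an interval and pick $t\in J$.
Then $\|E(J)\Pi Y_{t+u}y\|\leq C|J|$.
Moreover, $Y_{t+u}-X=\sum_jc_je_j$ with $\sum_jc_j^2\leq\delta^2$.
Since $g=\Pi Xy$, the Cauchy--Schwarz inequality yields
\[
	\|E(J)g\|\leq C|J|+\delta\Bigl(\sum_j\|E(J)\Pi e_jy\|^2\Bigr)^{1/2}.
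\]
Partition $I$ into $L$ intervals $J$ of equal length.
The projections $E(J)$ are mutually orthogonal, so Minkowski's inequality and \eqref{E:HS} give
\[
	\|E(I)g\|\leq\frac{2C\tau}{\sqrt L}+\delta\Bigl(\sum_j\|e_jy\|^2\Bigr)^{1/2}\leq\frac{2C\tau}{\sqrt L}+\frac12\|g\|.
\]
For large $L$ this contradicts \eqref{E:mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:obstruction}]
Suppose such families exist.
As $\xi$ and $X$ commute and preserve $\nu$, integration by parts gives
\[
	\int_N(\xi f\cdot Xf'-Xf\cdot\xi f')\,\nu=0,\qquad f,f'\in C^\infty(N).
\]
By (a) and (b) we have $\xi f_\phi=-\phi Xf_\phi$ on $N$.
Taking $f=f_{\phi+t}$ and $f'=f_\phi$, with a small constant $t$, we get
\[
	t\int_NXf_{\phi+t}\cdot Xf_\phi\;\nu=0.
\]
Dividing by $t$ and letting $t\to0$ shows that $Xf_\phi=0$ on $N$.
By (c), the field $Y_\phi$ is thus tangent to $N$, for every $\phi\in\mathcal U$.
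Hence $w_\phi:=\kappa(Y_\phi)$ is defined and depends continuously on $\phi$.
Lemma~\ref{L:stretch}(b) shows that $w_\phi$ and $Y_\phi|_N$ satisfy \eqref{E:coboundary}, which contradicts Lemma~\ref{L:spectral}.
\end{proof}

\section{Casimirs in odd dimensions}\label{S:odd}

We return to $n=2m+1$.
The overall plan is that of \cite{EPT16,KPY22}.
One shows that $h_\alpha$ vanishes, then that $X_\alpha$ is a constant multiple of $\xi_\alpha$, and finally one integrates along the level sets of the helicity.
The first two steps require new arguments.

\subsection{Vanishing of the first integral}

\begin{proposition}\label{P:h}
If $F$ is a regular Casimir, then $h_\alpha=0$ for all $\alpha$.
\end{proposition}

\begin{proof}
Suppose $h_\alpha$ is not constant.
Subtracting a constant provided by Sard's theorem, we obtain a function $h$ for which $N=h^{-1}(0)$ is a nonempty regular level set.
Identify a neighborhood of $N$ with $\Sigma=N\times(-a,a)$ in such a way that $h$ is the second coordinate.
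Define $\nu$ by $\mu=dh\wedge\nu$ along $N$, and write $\sigma=d\alpha$, $\xi=\xi_\alpha$ and $X=X_\alpha$.

Along $N$ we have $i_X\sigma=dh\neq0$.
In particular $X\neq0$ there, and so $\xi\neq0$ by Lemma~\ref{L:zeros}.
Since $i_\xi\sigma=0$, the two fields are linearly independent along $N$.
By Lemma~\ref{L:h} and \eqref{E:commute}, they are tangent to $N$, commute, and preserve $\nu$.

Choose $\theta\in\Omega^1(M)$, supported in $\Sigma$, with $\theta(\xi)=1$ and $\theta(X)=0$ along $N$.
At the points of $N$ we have $\mu=\theta\wedge\sigma^m$, and therefore
\begin{equation}\label{E:iXmu}
	i_X\mu=m\,dh\wedge\theta\wedge\sigma^{m-1}.
\end{equation}
For $\phi\in C^\infty(N)$, regarded as a function on $\Sigma$, put
\[
	\alpha_\phi=\alpha+\phi h\theta,\qquad V_\phi=\xi_{\alpha_\phi},\qquad Y_\phi=X_{\alpha_\phi},\qquad f_\phi=h_{\alpha_\phi}.
\]
These depend continuously on $\phi$.
We check that they have the three properties excluded by Proposition~\ref{P:obstruction}.

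At the points of $N$ we have $d\alpha_\phi=\sigma+\phi\,dh\wedge\theta$.
By \eqref{E:iXmu} this gives $(d\alpha_\phi)^m=i_{\xi+\phi X}\mu$, that is, $V_\phi|_N=\xi+\phi X$.
This field has divergence $X\phi$ with respect to $\nu$, whereas $V_\phi$ is divergence free on $M$.
Lemma~\ref{L:stretch}(a) thus gives $\kappa(V_\phi)=-X\phi$, whence (a).
Property (b) is \eqref{E:commute}.
Finally, $Y_0=X$, and since $dh(X)=\theta(X)=0$ on $N$, we find there
\[
	Xf_\phi=d\alpha_\phi(Y_\phi,X)=\sigma(Y_\phi,X)=-Y_\phi h.
\]
This is (c), and we have reached a contradiction.
\end{proof}

In dimension three a flux computation gives the same conclusion with less regularity.
As in \cite{KPY22}, it works by changing the rotation numbers of invariant tori.

\begin{proposition}\label{P:h3}
If $n=3$ and $F$ is a $C^1$-regular Casimir, then $h_\alpha=0$ for all $\alpha$.
\end{proposition}

\begin{proof}
We start with an observation valid for every $\alpha$.
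Let $T$ be a closed connected surface on which $h_\alpha$ is constant and $dh_\alpha\neq0$.
As in the previous proof, $\xi_\alpha$ and $X_\alpha$ are tangent to $T$ and independent.
Their commuting flows make $T$ a torus on which the flow of $\xi_\alpha$ is $C^1$ conjugate to a linear one.
By Lemma~\ref{L:closed} it has no closed orbits.
Hence it is minimal and uniquely ergodic, and its asymptotic cycle spans an irrational line in $H_1(T;\R)$.

Suppose now that $W\cong T^2\times[0,1]$ is a compact region on which $dh_\alpha\neq0$ and which is fibered by such level tori $T_c$.
Write $\mu=dh_\alpha\wedge\nu_c$ along $T_c$.
The line in $H_1(W;\R)$ associated with $T_c$ is spanned by the class $[\vartheta]\mapsto\int_{T_c}\vartheta(\xi_\alpha)\nu_c$.
It depends continuously on $c$ and is always irrational, so it is constant.
Hence, if a closed 1-form $\vartheta$ near $W$ annihilates the asymptotic cycle of one boundary torus, then
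\begin{equation}\label{E:flux}
	\int_W\vartheta\wedge d\alpha=\int\Bigl(\int_{T_c}\vartheta(\xi_\alpha)\nu_c\Bigr)dc=0.
\end{equation}

Assume that $h_\alpha$ is not constant for some $\alpha$.
This is an open condition, so by transversality we may assume that $\xi_\alpha$ has finitely many zeros.
In a flow box, $h_\alpha$ is a $C^2$ function of two variables.
By Sard's theorem the critical values of $h_\alpha$ therefore form a closed null set.
Thus a region $W$ as above exists.
Denote its boundary tori by $T_1$ and $T_2$.
On a product neighborhood of $W$ choose smooth closed 1-forms $\vartheta$ and $\vartheta'$ such that $\vartheta$ annihilates the asymptotic cycle of $T_1$ and $\int_{T_1}\vartheta\wedge\vartheta'=1$.
Let $\chi$ be a smooth function with compact support in this neighborhood, equal to one near $T_1$ and to zero near $T_2$.
Put $\alpha'=\alpha+\varepsilon\chi\vartheta'$.

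Near $T_1\cup T_2$ we have $\xi_{\alpha'}=\xi_\alpha$.
By minimality, $h_{\alpha'}$ is constant on $T_1$ and on $T_2$.
For small $\varepsilon\neq0$ it has no critical points in $W$, so its level sets fiber $W$ by tori.
Hence \eqref{E:flux} holds for both $\alpha$ and $\alpha'$, with the same $\vartheta$.
By Stokes' theorem the two integrals differ by $\pm\varepsilon$, a contradiction.
\end{proof}

\subsection{Degenerate reparametrizations}\label{SS:degenerate}

In this subsection $F$ is a $C^1$-regular Casimir such that $i_{X_\alpha}d\alpha=0$ for all $\alpha$.
Then $\int_M(L_Y\alpha)(X_\alpha)\mu=0$ for every vector field $Y$, so $F$ is invariant under the full group $\Diff(M)_0$.
Put $\Xi_\alpha=i_{X_\alpha}\mu$.
The derivative of $F$ at $\alpha$ is $\beta\mapsto\int_M\beta\wedge\Xi_\alpha$, and we conclude that
\begin{equation}\label{E:equivariant}
	F(\psi^*\alpha)=F(\alpha)\qquad\text{and}\qquad\Xi_{\psi^*\alpha}=\psi^*\Xi_\alpha
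\end{equation}
for $\psi\in\Diff(M)_0$.
By continuity, \eqref{E:equivariant} holds for every smooth map $\psi\colon M\to M$ in the $C^\infty$ closure of $\Diff(M)_0$.

On $\{\xi_\alpha\neq0\}$ we have $X_\alpha=c_\alpha\xi_\alpha$ with a $C^1$ function $c_\alpha$.
As both fields are divergence free, $c_\alpha$ is a first integral of $\xi_\alpha$.
The family $c_\alpha$ satisfies the assumptions of Lemma~\ref{L:closed}.

\begin{proposition}\label{P:c}
For every $\alpha$, the function $c_\alpha$ is locally constant.
\end{proposition}

The proof rests on the following estimate.
Given $R>0$, fix a smooth function $\rho\colon\R^{2m}\to[0,1]$ which is a nondecreasing function of $|z|$, equal to $e^{-1/|z|^2}$ near the origin and to one for $|z|\geq R$.
Put $\Psi(z)=\rho(z)z$.

\begin{lemma}\label{L:flat}
Let $K$ range over a $C^\infty$ bounded set of functions supported in the unit ball of $\R^{2m}$.
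Then, uniformly in $K$, the functions $\delta^2K(\Psi/\delta)$ tend to zero in $C^\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Fix $k\geq2$.
Near the origin we have, for $1\leq l\leq k$,
\[
	|D^l\Psi|\leq C|z|^{-3l}|\Psi|\leq C'|\Psi|^{1-1/k}.
\]
On the support of $K(\Psi/\delta)$ we have $|\Psi|\leq\delta$, so the derivatives of $\Psi/\delta$ of order at most $k$ are $O(\delta^{-1/k})$ there.
A derivative of $K(\Psi/\delta)$ of order at most $k$ is a sum of products of at most $k$ such factors, with bounded coefficients.
Hence $\delta^2K(\Psi/\delta)$ is $O(\delta)$ in $C^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:c}]
By Poincar\'e's recurrence theorem and Lemma~\ref{L:closed}, it suffices to show that $dc_\alpha(p)=0$ at every positively recurrent, nonperiodic point $p$ with $\xi_\alpha(p)\neq0$.
Rescaling $s$, choose a flow box $\{|z|<3R,\ |s|<3\}$, relatively compact in a larger one, in which $p=(0,-2)$.
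The forward orbit of $p$ traverses the box along lines $z=z_0,z_1,z_2,\dotsc$, listed in order.
These points are distinct, $z_0=0$, and there are $L>0$ for which $\eta:=|z_L|$ is arbitrarily small.

We select two of these passages as in Pugh's closing lemma \cite{P67}.
For $i<j$ write $\delta=|z_i-z_j|$ and $q=\frac12(z_i+z_j)$, and start with $(i,j)=(0,L)$.
Suppose $|z_l-q|\leq0.7\,\delta$ for some $i<l<j$.
By the parallelogram law, $z_l$ then has distance at most $0.9\,\delta$ from $z_i$ or from $z_j$, and we replace $(i,j)$ by $(i,l)$ or $(l,j)$ accordingly.
As $j-i$ decreases, this process stops.
It ends with a pair satisfying
\begin{equation}\label{E:Pugh}
	0<\delta\leq\eta,\qquad|z_i|,|z_j|\leq10\,\eta,\qquad|z_l-q|>0.7\,\delta\quad\text{for }i<l<j.
\end{equation}

Fix a function $b$ supported in $(-1,1)$ with $\int b=1$.
Fix also a cutoff $\chi$ on $\R^{2m}$ which is equal to one for $|z|\leq0.6$ and supported in $|z|<0.7$.
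Put
\[
	K(z)=\chi(z)\,\omega_0\Bigl(\frac{z_i-z_j}\delta,z\Bigr),\qquad
	\alpha'=\alpha+\delta^2\,b(s)\,K\Bigl(\frac{z-q}\delta\Bigr)\,ds.
\]
By \eqref{E:box}, the orbit of $\xi_{\alpha'}$ which enters the box at $z_j$ leaves it at $z_i$.
By \eqref{E:Pugh}, the intermediate passages are not affected.
Hence $(z_j,-2)$ lies on a closed orbit of $\xi_{\alpha'}$, and Lemma~\ref{L:closed} gives
\begin{equation}\label{E:critical}
	dc_{\alpha'}(z_j,-2)=0.
\end{equation}

The forms $\alpha'$ do not converge to $\alpha$ in $C^\infty$ as $\eta\to0$.
To remedy this, let $\zeta\colon\R\to[0,1]$ be equal to one on $[-1,1]$ and supported in $(-\frac32,\frac32)$.
For $|q|<R$ define a smooth map $\psi_q\colon M\to M$, equal to the identity outside the box, by
\[
	\psi_q(z,s)=\Bigl(q+\bigl(1-\zeta(s)+\zeta(s)\rho(z-q)\bigr)(z-q),\ s\Bigr).
\]
Replacing $\zeta$ by $t\zeta$ with $0\leq t<1$ gives an isotopy of diffeomorphisms which starts at the identity and converges to $\psi_q$ as $t\to1$.
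Hence \eqref{E:equivariant} applies to $\psi_q$.
Moreover,
\[
	\psi_q^*\alpha'=\psi_q^*\alpha+\delta^2\,b(s)\,K\bigl(\Psi(z-q)/\delta\bigr)\,ds.
\]
As $\eta\to0$ we have $q\to0$ and $\delta\to0$, and Lemma~\ref{L:flat} shows that $\psi_q^*\alpha'\to\psi_0^*\alpha$ in $C^\infty$.
Continuity of the gradient at $\psi_0^*\alpha$ and \eqref{E:equivariant} now give
\[
	\psi_q^*\Xi_{\alpha'}\to\psi_0^*\Xi_\alpha\qquad\text{in }C^1.
\]
On a fixed neighborhood of $p$ we have $\psi_q=\id$ and $\alpha'=\alpha$.
Therefore $c_{\alpha'}\to c_\alpha$ in $C^1$ near $p$.
Since $(z_j,-2)\to p$, equation \eqref{E:critical} yields $dc_\alpha(p)=0$.
\end{proof}

\subsection{Uniqueness of helicity}

Putting the preceding propositions together, we arrive at the main result.

\begin{theorem}\label{T:odd}
Let $\mu$ be a volume form on a closed connected manifold $M$ of dimension $2m+1\geq3$.
Then the regular Casimirs are precisely the functions
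\[
	F(\alpha)=f\Bigl(\int_M\alpha\wedge(d\alpha)^m\Bigr),\qquad f\in C^1(\R).
\]
If $\dim M=3$, then every $C^1$-regular Casimir is of this form too.
\end{theorem}

\begin{proof}
One implication is Example~\ref{X:helicity}.
Conversely, let $F$ be a Casimir as in the statement.
By Proposition~\ref{P:h} or Proposition~\ref{P:h3}, the results of Section~\ref{SS:degenerate} apply to $F$.

The 2-forms $\sigma$ on $\R^{2m+1}$ with $\sigma^m=0$ make up finitely many orbits of the general linear group, each of codimension at least three.
By Thom's transversality theorem, $\{\xi_\alpha\neq0\}$ is thus connected and dense in $M$ for a dense set of $\alpha$.
For these $\alpha$, Proposition~\ref{P:c} shows that $X_\alpha$ and $\xi_\alpha$ are linearly dependent over $\R$.
By continuity the same holds for all $\alpha$.
If $\xi_\alpha$ vanishes identically, then so does $X_\alpha$, by Lemma~\ref{L:zeros}.
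Hence $X_\alpha\in\R\xi_\alpha$ for every $\alpha$, and $F$ is constant along each piecewise smooth path on which $\Hel$ is constant.

Suppose $\Hel(\alpha_0)=\Hel(\alpha_1)$.
Contracting radially in a chart, we find a map $\psi$ in the closure of $\Diff(M)_0$ which is constant on a ball $U$.
Pulling back by $\psi$ changes neither $F$ nor $\Hel$, see \eqref{E:equivariant}.
We may thus assume that all the forms $\alpha_t=(1-t)\alpha_0+t\alpha_1$ vanish on $U$.
Choose 1-forms $\beta_\pm$ with disjoint supports in $U$ and $\Hel(\beta_\pm)=\pm1$, by multiplying contact forms of either orientation with nonnegative bump functions.
Then
\[
	\Hel(\alpha_t+a\beta_++b\beta_-)=\Hel(\alpha_t)+a^{m+1}-b^{m+1}.
\]
We join $\alpha_0$ to $\alpha_1$ within a level set of $\Hel$ in three steps.
First let $a=b$ grow from zero to a large number $R$, with $t=0$.
Next let $t$ run from $0$ to $1$, with $b=R$ and $a^{m+1}=R^{m+1}+\Hel(\alpha_0)-\Hel(\alpha_t)$.
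Finally let $a=b$ decrease to zero.
This shows that $F(\alpha_0)=F(\alpha_1)$, so $F=f\circ\Hel$ for some function $f$ on $\R$.
For any $R>0$ and $y>-R^{m+1}$ we have
\[
	f(y)=F\bigl((R^{m+1}+y)^{1/(m+1)}\beta_++R\beta_-\bigr),
\]
and therefore $f$ is of class $C^1$.
\end{proof}

For a closed connected oriented Riemannian 3-manifold, let $\mathfrak X^k_\ex$ denote the space of exact divergence free vector fields of class $C^k$.
The following statement is due to \cite{EPT16} for $k=1$ and to \cite{KPY22} for $k\geq4$.
We obtain the two missing cases.

\begin{corollary}\label{C:Ck}
Let $k\in\{2,3\}$, and let $\mathcal F\colon\mathfrak X^k_\ex\to\R$ be a $C^1$ functional which is invariant under smooth volume preserving diffeomorphisms.
Suppose that $(D\mathcal F)_w(u)=\int_MK(w)\cdot u\;\mu$ for a continuous map $K\colon\mathfrak X^k_\ex\to\mathfrak X^k_\ex$.
Then $\mathcal F$ is a $C^1$ function of the helicity.
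\end{corollary}

\begin{proof}
The function $F(\alpha)=\mathcal F(\xi_\alpha)$ has gradient $X_\alpha=\curl K(\xi_\alpha)$, so it is a $C^1$-regular Casimir.
By Theorem~\ref{T:odd} the assertion holds on smooth exact fields.
These are dense in $\mathfrak X^k_\ex$, and both $\mathcal F$ and the helicity are continuous.
\end{proof}

\section{Casimirs in even dimensions}\label{S:even}

We now assume $n=2m\geq4$.
The \emph{vorticity function} $\lambda_\alpha$ is defined by $(d\alpha)^m=\lambda_\alpha\mu$.
Regular level sets of $\lambda_\alpha$ are oriented as boundaries of sublevel sets.

\subsection{The differential of a Casimir}

The generalized enstrophy in \eqref{E:classical} has derivative
\[
	\beta\mapsto-m\int_\R f''(c)\Bigl(\int_{\lambda_\alpha^{-1}(c)}\beta\wedge(d\alpha)^{m-1}\Bigr)dc.
\]
For a general Casimir, the only additional freedom is that the weight may depend on the connected component of the level set.

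\begin{theorem}\label{T:even}
Let $\mu$ be a volume form on a closed connected manifold of dimension $2m\geq4$, and let $F$ be a regular Casimir.
Then $dh_\alpha\wedge d\lambda_\alpha=0$ for all $\alpha$.
If the critical points of $\lambda_\alpha$ form a null set, then
\begin{equation}\label{E:even}
	\tfrac d{dt}\big|_{t=0}F(\alpha+t\beta)
	=-m\int_\R\ \sum_{N}\frac{h'(N)}c\Bigl(\int_N\beta\wedge(d\alpha)^{m-1}\Bigr)dc.
\end{equation}
Here $c$ runs through the nonzero regular values of $\lambda_\alpha$, the sum is over the connected components $N$ of $\lambda_\alpha^{-1}(c)$, and the number $h'(N)$ is defined by $dh_\alpha=h'(N)\,d\lambda_\alpha$ along $N$.
\end{theorem}

\begin{proof}
Write $\sigma=d\alpha$, $\lambda=\lambda_\alpha$ and $X=X_\alpha$.
By Lemma~\ref{L:h} we have $X\lambda=0$.
On $\{\lambda\neq0\}$ the form $\sigma$ is symplectic.
There we define Hamiltonian fields $Z_f$ by $i_{Z_f}\sigma=df$, so that $Z_fg=-Z_gf$.

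Suppose $dh_\alpha\wedge d\lambda\neq0$ somewhere.
By Sard's theorem there are a number $c\neq0$ and a function $h$, differing from $h_\alpha$ by a constant, such that $N=\{h=0,\ \lambda=c\}$ is a nonempty regular level set of $(h,\lambda)$.
The fields $\xi=Z_\lambda$ and $X=Z_h$ are tangent to $N$ and independent, and they commute.
They preserve $h$, $\lambda$ and $\mu=\sigma^m/\lambda$, hence also the volume form $\nu$ on $N$ given by $\mu=d\lambda\wedge dh\wedge\nu$.
Identify a neighborhood of $N$ with $N\times(-2a,2a)^2$, the last two coordinates being $h$ and $\lambda-c$, and put $W=N\times(-a,a)^2$.

This time we perturb the volume form.
For small $\phi\in C^\infty(N)$, choose volume forms $\mu_\phi$ on $M$ of the same total volume as $\mu$, depending continuously on $\phi$, such that $\mu_0=\mu$ and
\[
	\sigma^m/\mu_\phi=H_\phi:=\lambda+\phi h\qquad\text{on }W.
\]
This is done by cutting off $\phi$ outside $W$ and correcting the total volume with a multiple of a fixed bump form supported away from $W$.
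Moser's construction \cite{M65} provides diffeomorphisms $\psi_\phi$, continuous in $\phi$, with $\psi_0=\id$ and $\psi_\phi^*\mu_\phi=\mu$.
Put
\[
	Y_\phi=(\psi_\phi)_*X_{\psi_\phi^*\alpha},\qquad f_\phi=h_{\psi_\phi^*\alpha}\circ\psi_\phi^{-1}.
\]
Then $Y_\phi$ preserves $\mu_\phi$, and $i_{Y_\phi}\sigma=df_\phi$.
On $W$ we thus have $Y_\phi=Z_{f_\phi}$ and $Y_\phi H_\phi=0$.
Consequently the field
\[
	V_\phi:=Z_{H_\phi}=\xi+\phi X+hZ_\phi
\]
satisfies $[V_\phi,Y_\phi]=0$ and $V_\phi f_\phi=0$.
Furthermore, $V_\phi h=-h\,X\phi$ and $Y_\phi h=-Xf_\phi$.

Both $V_\phi$ and $Y_\phi$ are tangent to the hypersurface $\{H_\phi=c\}$ in $W$.
For $|\phi|<1$ this hypersurface is the graph $\lambda-c=-\phi h$ over $\Sigma=N\times(-a,a)$, and it contains $N$.
Projecting to $\Sigma$, we obtain families with properties (a), (b) and (c) of Proposition~\ref{P:obstruction}.
This contradiction shows that $dh_\alpha\wedge d\lambda=0$.

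In particular, $h_\alpha$ is a function of $\lambda$ near each component of a regular level set of $\lambda$, so the numbers $h'(N)$ are well defined.
For $\beta\in\Omega^1(M)$ we have
\[
	\lambda\,\beta(X)\mu=\beta\wedge i_X\sigma^m=-m\,dh_\alpha\wedge\beta\wedge\sigma^{m-1},
\]
and \eqref{E:even} follows from the coarea formula and Sard's theorem.
\end{proof}

\subsection{Circulation graphs}

Suppose $\lambda_\alpha$ is a Morse function with distinct critical values.
Its Reeb graph $\Gamma$ is the space of connected components of its level sets.
This graph carries the function induced by $\lambda_\alpha$ and the push forward of the measure $\mu$.
An interior point of an edge is a hypersurface $N$, to which we assign the circulation $\int_N\alpha\wedge(d\alpha)^{m-1}$.
Following \cite{IK17}, where $m=1$, we call these data the \emph{circulation graph} of $\alpha$.
Along a smooth path of such forms the edges and vertices of the Reeb graphs are canonically identified.
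We say that the circulation graph is constant along the path if the critical values do not change, and neither do the measure and the circulation, expressed on each edge in the coordinate $\lambda$.

\begin{corollary}\label{C:graph}
A regular Casimir is constant along every smooth path $\alpha_t$ with constant circulation graph.
\end{corollary}

\begin{proof}
For an edge $e$ and an interior value $c$, let $N=N_{e,c}(t)$ be the corresponding hypersurface.
Let $Z$ be its normal velocity and $\Phi_e(c)=\int_Ni_Z\mu$ the flux.
The volume of every region bounded by such hypersurfaces is independent of $t$.
Hence $\Phi_e$ does not depend on $c$, and at each vertex the sum of the $\Phi_e$ over the incoming edges equals the sum over the outgoing edges.
Differentiating the circulation and using Stokes' theorem, we find
\[
	0=m\int_N\dot\alpha_t\wedge(d\alpha_t)^{m-1}+c\,\Phi_e.
\]
By Theorem~\ref{T:even} the function $h_{\alpha_t}$ descends to a continuous function $\bar h$ on $\Gamma$.
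Formula \eqref{E:even} gives
\[
	\tfrac d{dt}F(\alpha_t)=\sum_e\Phi_e\bigl(\bar h(e_+)-\bar h(e_-)\bigr),
\]
where $e_-$ and $e_+$ are the lower and upper end points of $e$.
Collecting the terms at each vertex shows that this sum vanishes.
\end{proof}

\begin{remark}
The measure on an edge is determined by its moments, which are the generalized enstrophies $\int\lambda_\alpha^j\mu$ of the corresponding region of $M$.
If $H^1(M;\R)=0$, then $\Gamma$ is a tree, and Stokes' theorem expresses the circulations through this measure.
In this case all the fluxes $\Phi_e$ in the proof vanish, that is, the level sets move within the isodrastic leaves of \cite[Section~4]{HV24}.
\end{remark}

\end{document}
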